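\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{The Geometry of the Operator Norm Ball\\ via a Single Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear size spectral sparsifiers can be sampled by a discrepancy algorithm. The
reason is a theorem of Reis and Rothvoss: most of the Gaussian measure lies near
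a dilate of the convex body $K \subseteq \setR^m$ of good fractional signings.
Their proof steers a Brownian motion with a moving barrier.

We prove the theorem by making one substitution in a Gaussian integral. The
substitution is $\bm{y} = \bm{x} + \nabla\Phi(\bm{x})$ for a log-determinant
barrier $\Phi$, and Hadamard's inequality bounds its Jacobian. The constant in
the theorem improves from $50$ to $3$. The same computation shows that $K$ has
Gaussian measure at least $e^{-2m}$; a bound of this order previously required a
second argument.
\end{abstract}

\section{Introduction}

A basic task in \emph{discrepancy theory} is to assign signs to given objects so
that their signed sum is small. Spencer~\cite{Spe85} proved that $n$ vectors in
$[-1,1]^n$ can be signed so that every coordinate of the sum is $O(\sqrt{n})$,
which is better than random signs achieve in general. Gluskin~\cite{Glu89} and
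Giannopoulos~\cite{Gia97} explained this geometrically. The good fractional
signings form a symmetric convex body, and if that body has large enough
\emph{Gaussian measure}, then it contains a \emph{partial coloring}, a point of
the cube with a constant fraction of its coordinates in $\{-1,1\}$.
Rothvoss~\cite{Rot14} showed that such a point can be found by projecting a
random Gaussian onto the intersection of the body and the cube.

For matrices the body is no longer a polytope, and its size is harder to
estimate. An important case comes from the theorem of Batson, Spielman and
Srivastava~\cite{BSS09} that every graph has a spectral sparsifier of linear
size. Here one has symmetric matrices
$\bm{A}_1,\ldots,\bm{A}_m \in \setR^{n \times n}$ with
$\sum_{i=1}^m |\bm{A}_i| \preceq \bm{I}_n$, and the body $K$ consists of all
$\bm{x}$ with $\|\sum_{i=1}^m x_i\bm{A}_i\|_{\op} \le \sqrt{n/m}$. Reis and
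Rothvoss~\cite{RR20} proved that for every $\alpha \in (0,1)$, a Gaussian lies
within distance $\alpha\sqrt{m}$ of $\frac{50}{\alpha}K$ with probability at
least $\frac12$. This is enough for the projection algorithm to produce
sparsifiers. Their proof runs a discretized Brownian motion in adaptively chosen
subspaces. It has to move a barrier, control Taylor remainders, truncate the
Gaussian steps and apply martingale concentration. Jambulapati, Reis and
Tian~\cite{JRT24} later deduced from this theorem, by a further convex geometric
argument, that $K$ itself has measure $2^{-O(m)}$, as conjectured in~\cite{RR20}.

Simpler routes are known to the \emph{consequences} of the theorem. Lau, Wang
and Zhou~\cite{LWZ25} find the partial coloring by a deterministic walk, and
Friedland~\cite{Fri26} sparsifies by minimizing two spectral barriers minus a
quadratic penalty. Closest to the theorem itself is an elementary lemma of
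Vaughn~\cite[Lemma~3]{Vau26} on positive semidefinite matrices and random signs.
He accepts or skips the signs one at a time, keeps the partial sum between two
moving barriers, and shows by induction on their expected inverses that most
signs are accepted. These works prove statements about colorings and sparsifiers
rather than the Gaussian statement.

There has also been recent progress on the size of related bodies. For $\ell_1$
sparsifiers~\cite{RR26} and abelian Cayley graphs~\cite{BKMT26}, volume bounds
are obtained for a one-sided body and then transferred by a symmetrization
theorem. Akbas and Sra~\cite{AS26} proved the Matrix Spencer Conjecture by a
Gaussian measure bound, and Bansal and Kook~\cite{BK26} simplified their proof.
Both weight the Gaussian by a variant of the barrier
$-\ln\det(\bm{I}-\bm{X}^2)$ and use interpolation together with a
matrix-weighted Poincar\'e inequality. They work where
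$\|\sum_i \bm{A}_i^2\|_{\op}$ is small compared to the squared radius of the
ball. That can fail in our setting, in which a single $\bm{A}_i$ may have norm
$1$.

The purpose of this paper is to show that the theorem of Reis and Rothvoss needs
no walk, no induction and no concentration inequality. It follows from one
pointwise inequality for the derivatives of a fixed barrier.

\paragraph{Notation.}
We write $\|\cdot\|_{\op}$ and $\|\cdot\|_F$ for the operator and Frobenius
norms, and $\preceq$ for the positive semidefinite (PSD) order. If
$\bm{A} = \sum_j \lambda_j\bm{v}_j\bm{v}_j^\top$ is a spectral decomposition,
then $|\bm{A}| := \sum_j |\lambda_j|\bm{v}_j\bm{v}_j^\top$. The Euclidean unit
ball is $B_2^m$, and $d(\bm{y},K)$ is the Euclidean distance from $\bm{y}$ to a
closed set $K$. The standard Gaussian measure on $\setR^m$ is $\gamma_m$, and
all probabilities and expectations involving $\bm{y}$ refer to
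$\bm{y} \sim N(\bm{0},\bm{I}_m)$. Given symmetric matrices
$\bm{A}_1,\ldots,\bm{A}_m$ and a radius $r>0$, we set
\[
 \bm{A}(\bm{x}) := \sum_{i=1}^m x_i\bm{A}_i
 \qquad\text{and}\qquad
 K_r := \big\{ \bm{x} \in \setR^m : \|\bm{A}(\bm{x})\|_{\op} \le r \big\}.
\]
The set $K_r$ is closed, convex and symmetric, though possibly unbounded.

\subsection{Our contribution}

We prove the main theorem of~\cite{RR20} in the following form.

\begin{theorem}\label{thm:main}
Suppose that $\bm{A}_1,\ldots,\bm{A}_m \in \setR^{n \times n}$ are symmetric and
$\sum_{i=1}^m |\bm{A}_i| \preceq \bm{I}_n$. Put $\eps := \sqrt{n/m}$ and
$K := K_{\eps}$. Then for every $\alpha>0$,
\[
 \gamma_m\Big(\frac{3}{\alpha}K + \alpha\sqrt{m}\,B_2^m\Big) \ge \frac12 .
\]
\end{theorem}

The original statement has $50$ in place of $3$ and assumes $m \ge 100$ and
$\eps,\alpha<1$. It follows because
$\frac{3}{\alpha}K \subseteq \frac{50}{\alpha}K$. What we actually prove is an
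inequality that controls the distance to the body and the measure of the body
at the same time.

\begin{theorem}\label{thm:exp}
Suppose that $\bm{A}_1,\ldots,\bm{A}_m \in \setR^{n \times n}$ are symmetric and
$\sum_{i=1}^m |\bm{A}_i| \preceq \bm{I}_n$. Then for every $r>0$,
\[
 \E\Big[e^{d(\bm{y},K_r)^2/2}\Big] \le e^{2n/r^2} \cdot \gamma_m(K_r).
\]
\end{theorem}

Bounding $\gamma_m(K_r)$ by $1$ gives Theorem~\ref{thm:main}. Bounding the left
side from below by $1$ gives $\gamma_m(K) \ge e^{-2m}$.
Sections~\ref{sec:prelim}--\ref{sec:jacobian} contain the complete proof of both
theorems. The only outside results used there are the change of variables
formula and the inequalities of Hadamard, Jensen and Markov.
Sections~\ref{sec:width} and~\ref{sec:alg} recover the mean width bound and the
sparsification guarantee of~\cite{RR20} as corollaries.

The ingredients have a long history. The inverse of our substitution is the
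\emph{proximal map} of Moreau~\cite{Mor65}. The Gaussian change of variables is
the finite dimensional case of Ramer's formula~\cite{Ram74}, and pointwise bounds
on the Jacobian of a gradient map are a standard tool in transport proofs of
Gaussian inequalities, see Cordero-Erausquin~\cite{CE02}. The log-determinant
barrier is classical in semidefinite programming and appears in the discrepancy
papers~\cite{AS26,BK26}. From~\cite{RR20} we take the doubling of the matrices
and the idea of bounding second order terms by $\tr[\bm{R}|\bm{A}_i|]$ for a
resolvent $\bm{R}$. To our knowledge, the new parts are the Jacobian bound in
Lemma~\ref{lem:jacobian} and its use to prove Theorem~\ref{thm:exp}.

\section{Preliminaries}\label{sec:prelim}

We collect a few elementary facts from calculus and linear algebra.

\paragraph{Change of variables.}
Let $U \subseteq \setR^m$ be open and let $T: U \to \setR^m$ be a smooth
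bijection whose derivative $DT$ has positive determinant everywhere. Then
$\int_{\setR^m} f(\bm{y})\,d\bm{y} = \int_U f(T(\bm{x}))\det DT(\bm{x})\,d\bm{x}$
for every measurable $f \ge 0$. Any convex barrier supplies such a map.

\begin{lemma}\label{lem:bijection}
Let $U \subseteq \setR^m$ be nonempty, open and convex. Let
$\Phi: U \to [0,\infty)$ be smooth and convex, with $\Phi(\bm{x}) \to \infty$ as
$\bm{x}$ approaches any boundary point of $U$. Then
$T(\bm{x}) := \bm{x} + \nabla\Phi(\bm{x})$ is a bijection from $U$ onto
$\setR^m$.
\end{lemma}

\begin{proof}
The solutions of $T(\bm{x}) = \bm{y}$ are the critical points of
$\bm{x} \mapsto \frac12\|\bm{x}-\bm{y}\|_2^2 + \Phi(\bm{x})$. This function is
strictly convex and has compact sublevel sets, so it has exactly one critical
point.
\end{proof}

\paragraph{Linear algebra.}
\emph{Hadamard's inequality} states that $\det \bm{M} \le \prod_i M_{ii}$ for
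every positive definite $\bm{M}$. We also use the usual formulas for the
derivatives of $f(s) := -\ln\det(\bm{M}-s\bm{B})$, where $\bm{M} \succ 0$ and
$\bm{B}$ is symmetric. With $\bm{R} := \bm{M}^{-1}$ they read
\begin{equation}\label{eq:logdet}
 f'(0) = \tr[\bm{R}\bm{B}]
 \qquad\text{and}\qquad
 f''(0) = \|\bm{R}^{1/2}\bm{B}\bm{R}^{1/2}\|_F^2 .
\end{equation}
The next bound is a special case of~\cite[Lemma~10]{RR20}, and in this case it
is just the triangle inequality.

\begin{lemma}\label{lem:frob}
If $\bm{R} \succeq 0$ and $\bm{B}$ is symmetric, then
$\|\bm{R}^{1/2}\bm{B}\bm{R}^{1/2}\|_F \le \tr[\bm{R}|\bm{B}|]$.
\end{lemma}

\begin{proof}
Decompose $\bm{B} = \sum_j \lambda_j\bm{v}_j\bm{v}_j^\top$ spectrally. The matrix
$\bm{R}^{1/2}\bm{v}_j\bm{v}_j^\top\bm{R}^{1/2}$ has Frobenius norm
$\bm{v}_j^\top\bm{R}\bm{v}_j$, so the left side is at most
$\sum_j |\lambda_j|\,\bm{v}_j^\top\bm{R}\bm{v}_j = \tr[\bm{R}|\bm{B}|]$.
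\end{proof}

\section{The main inequality}\label{sec:main}

Fix matrices and a radius $r$ as in Theorem~\ref{thm:exp}. On the open convex
set $U := \{\bm{x} \in \setR^m : \|\bm{A}(\bm{x})\|_{\op} < r\} \subseteq K_r$ we
define the \emph{barrier}
\[
 \Phi(\bm{x}) := -\frac{1}{r^2}\ln\det\Big(\bm{I}_n - \frac{\bm{A}(\bm{x})^2}{r^2}\Big).
\]
The eigenvalues of the matrix in parentheses lie in $(0,1]$, and the smallest is
$1-\|\bm{A}(\bm{x})\|_{\op}^2/r^2$. Hence $\Phi$ is smooth and nonnegative, and
it tends to infinity at the boundary of $U$.

The plan is to stretch $U$ over all of $\setR^m$ by the map
$T(\bm{x}) = \bm{x} + \nabla\Phi(\bm{x})$. This multiplies volume by
$\det(\bm{I}_m + \nabla^2\Phi)$ and multiplies the Gaussian density by
$e^{-\langle \bm{x},\nabla\Phi\rangle} \cdot e^{-\|\nabla\Phi\|_2^2/2}$. The
following lemma says that the first of these two factors offsets the growth in
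volume. The second factor is then left over to pay for the distance from
$T(\bm{x})$ to $\bm{x}$.

\begin{lemma}\label{lem:jacobian}
The function $\Phi$ is convex, and every $\bm{x} \in U$ satisfies
\[
 \ln\det\big(\bm{I}_m + \nabla^2\Phi(\bm{x})\big)
 \le \langle \bm{x},\nabla\Phi(\bm{x})\rangle + \frac{2n}{r^2}.
\]
\end{lemma}

The lemma is proved in Section~\ref{sec:jacobian}. Both theorems follow at once.

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
By Lemma~\ref{lem:bijection} we may substitute $\bm{y} = T(\bm{x})$, with Jacobian
$\det(\bm{I}_m+\nabla^2\Phi(\bm{x}))>0$. For $\bm{x} \in U \subseteq K_r$ we have
$d(T(\bm{x}),K_r) \le \|\nabla\Phi(\bm{x})\|_2$. Therefore
\begin{align*}
 \E\Big[e^{d(\bm{y},K_r)^2/2}\Big]
 &\le \frac{1}{(2\pi)^{m/2}}\int_U
   e^{\|\nabla\Phi\|_2^2/2}\; e^{-\|\bm{x}+\nabla\Phi\|_2^2/2}
   \det\big(\bm{I}_m+\nabla^2\Phi\big)\,d\bm{x} \\
 &= \frac{1}{(2\pi)^{m/2}}\int_U e^{-\|\bm{x}\|_2^2/2}\cdot
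   \underbrace{e^{-\langle \bm{x},\nabla\Phi\rangle}
   \det\big(\bm{I}_m+\nabla^2\Phi\big)}_{\le\, e^{2n/r^2}
   \text{ by Lemma~\ref{lem:jacobian}}}\,d\bm{x} \\
 &\le e^{2n/r^2}\cdot\gamma_m(K_r). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:exp} and Jensen's inequality give
\begin{equation}\label{eq:second}
 \E\big[d(\bm{y},K_r)^2\big] \le \frac{4n}{r^2}.
\end{equation}
For $r = \frac{3\eps}{\alpha}$ we have $K_r = \frac{3}{\alpha}K$, and the right
side equals $\frac49\alpha^2m$. By Markov's inequality,
$\Pr[d(\bm{y},\frac{3}{\alpha}K) > \alpha\sqrt{m}] \le \frac49 < \frac12$.
\end{proof}

\section{Analysis of the Jacobian}\label{sec:jacobian}

\begin{proof}[Proof of Lemma~\ref{lem:jacobian}]
To treat both ends of the spectrum together, let
$\bm{B}_i := \diag(\bm{A}_i,-\bm{A}_i) \in \setR^{2n \times 2n}$ and
$\bm{B}(\bm{x}) := \sum_{i=1}^m x_i\bm{B}_i$. Then
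$\sum_{i=1}^m |\bm{B}_i| \preceq \bm{I}_{2n}$, and up to an additive constant
$\Phi(\bm{x})$ equals $-\frac{1}{r^2}\ln\det(r\bm{I}_{2n}-\bm{B}(\bm{x}))$. Fix
$\bm{x} \in U$ and put $\bm{R} := (r\bm{I}_{2n}-\bm{B}(\bm{x}))^{-1} \succ 0$.
By~\eqref{eq:logdet}, for every $\bm{u} \in \setR^m$,
\[
 \langle \bm{u},\nabla\Phi(\bm{x})\rangle = \frac{1}{r^2}\tr[\bm{R}\bm{B}(\bm{u})]
 \qquad\text{and}\qquad
 \bm{u}^\top\nabla^2\Phi(\bm{x})\,\bm{u}
 = \frac{1}{r^2}\big\|\bm{R}^{1/2}\bm{B}(\bm{u})\bm{R}^{1/2}\big\|_F^2 .
\]
In particular $\bm{H} := \nabla^2\Phi(\bm{x})$ is PSD, so $\Phi$ is convex. Now
\begin{equation}\label{eq:chain}
 \ln\det(\bm{I}_m+\bm{H})
 \stackrel{(i)}{\le} \sum_{i=1}^m \ln(1+H_{ii})
 \stackrel{(ii)}{\le} \sum_{i=1}^m \sqrt{H_{ii}}
 \stackrel{(iii)}{\le} \frac1r\sum_{i=1}^m \tr\big[\bm{R}|\bm{B}_i|\big]
 \stackrel{(iv)}{\le} \frac1r\tr[\bm{R}].
\end{equation}
Step $(i)$ is Hadamard's inequality. Step $(ii)$ is $\ln(1+z^2) \le z$ for
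$z \ge 0$, which holds because $\frac{2z}{1+z^2} \le 1$. Step $(iii)$ is
Lemma~\ref{lem:frob}, and $(iv)$ uses
$\sum_i |\bm{B}_i| \preceq \bm{I}_{2n}$. Finally,
$\bm{R}\bm{B}(\bm{x}) = r\bm{R}-\bm{I}_{2n}$, and so
\[
 \langle \bm{x},\nabla\Phi(\bm{x})\rangle = \frac1r\tr[\bm{R}] - \frac{2n}{r^2}.
 \qedhere
\]
\end{proof}

This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:exp}. It may
help to see what happened to the ``dangerous'' coordinates that the walk
in~\cite{RR20} has to block. These are the indices for which
$\tr[\bm{R}|\bm{A}_i|]$ is large, and they are a problem because a second order
term is \emph{quadratic} in $\bm{R}$. In a Jacobian, that term sits inside a
logarithm. Step $(ii)$ makes its cost \emph{linear} in $\bm{R}$, and linear costs
can be summed over all indices.

\section{Gaussian measure and mean width}\label{sec:width}

Theorem~\ref{thm:exp} immediately gives the measure bound that was conjectured
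in~\cite{RR20} and first proved in~\cite{JRT24}. It also bounds the \emph{mean
width} $w(K) := 2\E_{\bm{a}}[h_K(\bm{a})]$ of the symmetric set $K$, where
$\bm{a}$ is a uniform unit vector and
$h_K(\bm{a}) := \sup_{\bm{x} \in K}\langle \bm{a},\bm{x}\rangle$.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, one has $\gamma_m(K) \ge e^{-2m}$ and
$w(K) \ge \frac14\sqrt{m}$.
\end{corollary}

\begin{proof}
The left side of Theorem~\ref{thm:exp} is at least $1$, so taking $r = \eps$
gives the first claim. For the second, test $h_{4K}(\bm{y})$ with the point of
$4K$ nearest to $\bm{y}$. This gives
$4h_K(\bm{y}) \ge \|\bm{y}\|_2^2 - \|\bm{y}\|_2 \cdot d(\bm{y},4K)$.
By~\eqref{eq:second} we have $\E[d(\bm{y},4K)^2] \le \frac m4$, so
Cauchy--Schwarz yields $\E[h_K(\bm{y})] \ge \frac m8$. On the other hand,
$\E[h_K(\bm{y})] = \frac12\E[\|\bm{y}\|_2] \cdot w(K) \le \frac12\sqrt{m} \cdot w(K)$.
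\end{proof}

\begin{remark*}
In Theorem~\ref{thm:exp} one may replace $n$ by $\tr[\bm{S}]$, where
$\bm{S} := \sum_i |\bm{A}_i|$. Indeed, the two diagonal blocks of $\bm{R}$ sum to
$\bm{W} := 2r(r^2\bm{I}_n-\bm{A}(\bm{x})^2)^{-1} \succeq \frac2r\bm{I}_n$. The
slack in step $(iv)$ of~\eqref{eq:chain} is therefore
$\frac1r\tr[\bm{W}(\bm{I}_n-\bm{S})] \ge \frac{2}{r^2}(n-\tr[\bm{S}])$. A trace
version of Theorem~\ref{thm:main} for PSD matrices with $n \le 2^{m/5}$ appears
in~\cite[Theorem~4]{JRT24}, where it is proved by the random walk.
\end{remark*}

\section{From the distance bound to sparsifiers}\label{sec:alg}

For completeness we derive the guarantee for the sampling algorithm. The
arguments in this section are those of~\cite{Rot14} and~\cite{RR20}, except that
the exponential moment in Theorem~\ref{thm:exp} takes the place of Gaussian
isoperimetry.

\begin{corollary}\label{cor:partial}
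In the setting of Theorem~\ref{thm:main}, let $t \ge 50$ and let $\bm{x}^*$ be
the point of $tK \cap [-1,1]^m$ nearest to $\bm{y} \sim N(\bm{0},\bm{I}_m)$.
Except with probability $2e^{-m/20000}$, more than $\frac{m}{1000}$ coordinates
of $\bm{x}^*$ lie in $\{-1,1\}$.
\end{corollary}

\begin{proof}
We have $\Pr[|y_i| \ge 2] > 0.045$. By Hoeffding's inequality, except with
probability $e^{-m/20000}$, more than $\frac{m}{25}$ coordinates satisfy
$|y_i| \ge 2$. In that case $\|\bm{y}-\bm{x}^*\|_2^2 > \frac{m}{25}$.

For $J \subseteq \{1,\ldots,m\}$ let
$L_J := \{\bm{x} \in tK : x_i = 0 \text{ for all } i \in J\}$. Then
$d(\bm{y},L_J)^2 = \sum_{i \in J} y_i^2 + D^2$, where $D$ is the distance from
$(y_i)_{i \notin J}$ to the body of radius $t\eps$ defined by the matrices
$(\bm{A}_i)_{i \notin J}$. These summands are independent. We have
$\E[e^{y_i^2/4}] = \sqrt2$, while Theorem~\ref{thm:exp} and Jensen's inequality
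give $\E[e^{D^2/4}] \le e^{m/t^2}$. For $|J| \le \frac{m}{1000}$ it follows that
\[
 \Pr\Big[d(\bm{y},L_J)^2 > \frac{m}{25}\Big]
 \le 2^{m/2000} \cdot e^{m/2500} \cdot e^{-m/100} \le e^{-0.009m}.
\]
There are at most $(1000e)^{m/1000} \le e^{0.008m}$ such sets $J$. So except with
probability $e^{-m/1000}$, all of them satisfy
$d(\bm{y},L_J)^2 \le \frac{m}{25}$.

Suppose that neither exception occurs, and let $J^* := \{i : |x_i^*| = 1\}$.
Dropping constraints that are not tight does not change the optimum of a convex
program. Hence $\bm{x}^*$ is also nearest to $\bm{y}$ in the set
$\{\bm{x} \in tK : |x_i| \le 1 \text{ for all } i \in J^*\}$, which contains
$L_{J^*}$. Thus
$d(\bm{y},L_{J^*})^2 \ge \|\bm{y}-\bm{x}^*\|_2^2 > \frac{m}{25}$, and this forces
$|J^*| > \frac{m}{1000}$.
\end{proof}

Now let $\bm{A}_1,\ldots,\bm{A}_m$ be PSD with $\sum_i \bm{A}_i = \bm{I}_n$ and
let $\eta>0$ be the desired accuracy. The algorithm of~\cite{RR20} starts from
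$\bm{s} := (1,\ldots,1)$ and repeats the following round while
$|\supp(\bm{s})| > n/\eta^2$. The only nontrivial work in a round is one convex
program.
\begin{enumerate}
\item[(1)] Compute $\bm{x}^*$ as in Corollary~\ref{cor:partial}, with $t = 500$,
for the matrices $\frac12 s_i\bm{A}_i$ with $i \in \supp(\bm{s})$.
\item[(2)] Negate $\bm{x}^*$ if it has more entries equal to $1$ than to $-1$.
\item[(3)] Multiply $s_i$ by $1+x_i^*$ for each $i \in \supp(\bm{s})$.
\end{enumerate}

\begin{corollary}
Let $\eta$ be below a sufficiently small universal constant. With probability
$1-2^{-\Omega(n)}$, the algorithm stops after $O(\log m)$ rounds with
$\bm{s} \ge \bm{0}$, $|\supp(\bm{s})| \le n/\eta^2$ and
$\|\sum_i s_i\bm{A}_i-\bm{I}_n\|_{\op} = O(\eta)$.
\end{corollary}

\begin{proof}
The weights stay nonnegative. A round that starts with support size $k$ changes
$\sum_i s_i\bm{A}_i$ by at most $1000\sqrt{n/k}$ in operator norm. Call the round
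successful if it reduces the support size to at most $\kappa k$, where
$\kappa := 1-\frac{1}{2000}$. Consider any initial sequence of successful rounds.
Read backwards, their starting sizes begin above $n/\eta^2$ and grow by a factor
of at least $1/\kappa$ each time. So there are $O(\log m)$ of them, and their
total error is at most $1000\eta\sum_{j \ge 0}\kappa^{j/2} = O(\eta)$. For small
$\eta$ this gives $\sum_i s_i\bm{A}_i \preceq 2\bm{I}_n$, so
Corollary~\ref{cor:partial} applies to the next round. Up to the first failure
each starting size occurs at most once. Hence the probability of a failure is at
most $\sum_{k>n/\eta^2} 2e^{-k/20000} = 2^{-\Omega(n)}$.
\end{proof}

\section{Open questions}

The proof of Theorem~\ref{thm:exp} applies to any convex set with a barrier that
satisfies an inequality like Lemma~\ref{lem:jacobian}. We verified that
inequality using $\sum_i |\bm{A}_i| \preceq \bm{I}_n$, and our estimates do not
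give the Matrix Spencer Theorem of~\cite{AS26}. A positive answer to the
following would give a proof of its measure bound by substitution.

\begin{question}
Let $\bm{A}_1,\ldots,\bm{A}_n \in \setR^{n \times n}$ be symmetric with
$\|\bm{A}_i\|_{\op} \le 1$. Is there an explicit convex barrier $\Phi$ for the
set $\{\bm{x} : \|\bm{A}(\bm{x})\|_{\op} < \sqrt{n}\}$ that satisfies
$\ln\det(\bm{I}_n+\nabla^2\Phi) \le \langle \bm{x},\nabla\Phi\rangle + O(n)$
at every point?
\end{question}

Step $(ii)$ of~\eqref{eq:chain} is not tight, which also leaves a quantitative
problem.

\begin{question}
What is the least constant $c$ such that $\gamma_m(K_r) \ge e^{-cn/r^2}$ always
holds under the assumptions of Theorem~\ref{thm:exp}?
\end{question}

\end{document}
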